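\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\Lie}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\bF}{\mathbf F}
\newcommand{\bW}{\mathbf W}
\newcommand{\bV}{\mathbf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ou}{\overline u}
\newcommand{\oA}{\overline A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The controllable states of an Oldroyd-B fluid\\ when no control acts on the stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Oldroyd-B system on the torus of dimension $d\geq 2$, driven by a body force supported in an arbitrary open set. No control enters the constitutive law, so that some stresses can never be reached. We determine, up to its boundary, the set of smooth states which can be steered exactly to a given smooth trajectory in a given time. It is described by one matrix inequality, and depends neither on the control region, nor on the viscosity, nor on the initial velocity. In particular, local exact controllability holds around generic trajectories, although it fails around the rest state. The proof combines a fixed point argument, based on a Carleman weight which increases along the particle paths, with an iteration of Nash type which produces a prescribed stress by incompressible stirring.
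\end{abstract}

\noindent{\bf AMS subject classifications.} 93B05, 93B03, 76A10, 35Q35.

\section{Introduction}

This article studies which states of a nonlinear viscoelastic fluid can be controlled exactly by a localized force.

{\bf Setting and main results.}
Let $d\geq2$, $\T=(\R/2\pi\mathbb Z)^d$, $T>0$, and let $\omega\subset\T$ be a nonempty open set. With the relaxation time normalized to $1$, the Oldroyd-B system reads
\begin{equation}\label{OB}
\left\{
\begin{array}{rcl}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p&=&\kappa\dv A+f+h,\\
\dv u&=&0,\\
\partial_tA+\Lie_uA&=&I-A,
\end{array}\right.\qquad\text{in }(0,T)\times\T,
\end{equation}
where
$$
\Lie_uA=u\cdot\nabla A-(\nabla u)A-A(\nabla u)^T,\qquad(\nabla u)_{ij}=\partial_ju_i .
$$
Here $\nu,\kappa>0$, the force $f$ is smooth and given, and the control $h$ is supported in $[0,T]\times\omega$. The conformation tensor $A$ is symmetric and positive definite. The elastic stress is $\kappa(A-I)$, and we also refer to $A$ as the stress. Inequalities between symmetric tensor fields are understood at every point, in the sense of quadratic forms. A \emph{state} is a smooth pair $(u_0,A_0)$ with $\dv u_0=0$ and $A_0>0$.

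We fix a smooth solution $(\ou,\oA)$ of \eqref{OB} on $[0,T]$ with $h=0$, and an arbitrary integer $m\geq d+3$. Let $\mathcal C_T$ be the set of states $(u_0,A_0)$ for which there are a control $h\in L^2(0,T;H^{m-1})$ supported in $[0,T]\times\omega$ and a solution
\begin{equation}\label{class}
u\in L^2(0,T;H^{m+1})\cap H^1(0,T;H^{m-1}),\qquad A\in C([0,T];H^m)
\end{equation}
of \eqref{OB} such that
$$
(u,A)(0)=(u_0,A_0),\qquad (u,A)(T)=(\ou,\oA)(T).
$$

The constitutive law restricts this set. For a diffeomorphism $X$, write $X^*A=(\nabla X)^{-1}(A\circ X)(\nabla X)^{-T}$. If $X_t$ is the flow of a divergence free field $u$, the solution $A(t)=\mathcal A_t[u,A_0]$ of $\eqref{OB}_3$ with datum $A_0$ is given by
\begin{equation}\label{Lag}
e^tX_t^*A(t)=A_0+\int_0^te^{t'}X_{t'}^*I\,dt'.
\end{equation}
Since $\det X_{t'}^*I=1$, Minkowski's determinant inequality shows that the property $\det A>1$ persists along each particle path, a known fact (see \cite{HL}). Thus, if $\det A_0>1$ at one point, no force brings the fluid to the rest state $(0,I)$, even if $\omega=\T$. The problem is therefore to identify $\mathcal C_T$. Questions of this kind were raised by Renardy \cite{R1,R2}.

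The answer involves the following condition:
\begin{equation}\label{H}
\begin{array}{c}
\text{there is a smooth divergence free field $u^\sharp$ on $[0,T]\times\T$}\\
\text{such that }\ \mathcal A_T[u^\sharp,A_0]<\oA(T).
\end{array}
\end{equation}
The field $u^\sharp$ is not required to satisfy any equation, nor any initial or final condition.

\begin{theorem}\label{main}
Every state satisfying \eqref{H} belongs to $\mathcal C_T$. Moreover, for the $C^\infty$ topology, these states form exactly the interior of $\mathcal C_T$, and they are dense in $\mathcal C_T$.
\end{theorem}

No smallness is assumed, and $T$ and $\omega$ are arbitrary. Condition \eqref{H} has a dual form in which no evolution equation appears. Let $\mathcal D$ be the group of time-one maps of smooth time dependent divergence free fields on $\T$.

\begin{proposition}\label{dual}
Condition \eqref{H} holds if and only if there is $\Phi\in\mathcal D$ such that
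$$
\int_{\T}\big(e^T\Phi^*\oA(T)-A_0\big):dS>(e^T-1)\inf_{X\in\mathcal D}\int_{\T}X^*I:dS
$$
for every nonzero finite measure $S$ with values in the nonnegative symmetric matrices.
\end{proposition}

Here are three cases in which the condition can be decided.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] For every target, all states with $A_0<\oA(0)$ belong to $\mathcal C_T$.
\item[(ii)] Fix $\oA(0)$. Each smooth divergence free field $\ou$ on $[0,T]\times\T$ is then the velocity of a target, for a suitable $f$. For $\ou$ in a $C^\infty$ open and dense set, there is $\eta>0$ such that all states with $A_0\leq\oA(0)+\eta I$ belong to $\mathcal C_T$. In particular, local exact controllability holds around these targets.
\item[(iii)] If $A_0$ and $\oA(T)$ are constant matrices, \eqref{H} is equivalent to $\oA(T)-I>e^{-T}(A_0-I)$. When $f=0$, a state with constant $A_0$ can be brought to rest in any time if all the eigenvalues of $A_0$ are less than $1$, and in no time if one of them exceeds $1$.
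\end{enumerate}
\end{corollary}

{\bf Strategy of the proof.}
We start from the method introduced by Badra, Ervedoza and Guerrero \cite{BEG} for the density dependent Navier-Stokes equations. They treat the parabolic and the transport equations separately, and estimate both with one Carleman weight adapted to the flow. The transported quantity is obtained by gluing a forward and a backward solution along the characteristics, and Schauder's theorem restores the coupling.

Three difficulties arise for \eqref{OB}. The coupling is of top order, since $\dv A$ contains two derivatives of $u$. The target flow need not carry the particles to the control region. Above all, the gluing creates a source in the constitutive law, where we have no control. We divide $[0,T]$ into three intervals, with $T_1$ close to $T$ and $\eps$ small.

On $[T_1,T]$ the stress is solved backward from its target value. The weight of \cite{BEG} is constant along the target flow on an intermediate time interval. We use instead a weight which increases strictly and quickly along the flow. This gains enough powers of the weight to absorb the coupling.

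On $[T_1-\eps,T_1]$ a fast flow takes each particle into $\omega$ and back. The forward and backward stresses are glued while the particle is at rest in $\omega$. The strict inequality in \eqref{H} makes the resulting source positive. We prove that such a source can be replaced \emph{exactly} by an incompressible motion inside $\omega$ which returns each particle to its position. The force needed for this motion is part of the control.

On $[0,T_1-\eps]$ the same fast flow is used many times, to make the stress follow approximately the one generated by $u^\sharp$.

{\bf Related references and comments.}
Renardy \cite{R1} showed that linear viscoelastic flows are only partly controllable by a force in the momentum equation, and pointed out the difficulty of the nonlinear problem. Reachable stresses for nonlinear Maxwell models were then studied for spatially homogeneous flows and for parallel shear flows \cite{R2,R3,R4,SR}. These works are the closest to ours.

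The linearization of \eqref{OB} at rest is the Jeffreys model. Approximate controllability results for it are proved in \cite{DF,CMRR}, while null controllability by a localized force fails \cite{MMR,FMS}. We know of no exact controllability result by a force alone for the full nonlinear system, and of no description of its controllable states, even for $\omega=\T$.

Several other ideas are borrowed. The gluing along characteristics goes back to \cite{EGGP}. Common weights for equations of different types appear in \cite{AT,CRZ,EGG}, and the gain given by a monotone weight on a memory term is familiar from the method of Bukhgeim and Klibanov \cite{BK}. Fast potential flows are those of Coron's return method \cite{Co,CF}. The pressure is handled through a gauge formulation, as in \cite{EL}. Fictitious controls are removed by algebraic solvability in \cite{CL,ACO}. Here only sources with a sign can be removed, and we rely instead on Nash's decomposition into rank one tensors \cite{N} and on an iteration in the spirit of K\"all\'en \cite{K}.

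Theorem \ref{main} does not decide which boundary points of $\mathcal C_T$ are controllable, and our controls are not small, even near the target. Walls, several relaxation times and the case $\nu=0$ are not covered.

{\bf Outline.}
Section \ref{S2} treats the interval $[T_1,T]$. Section \ref{S3} constructs the motions which produce a given stress. Theorem \ref{main} is proved in Section \ref{S4}, and Proposition \ref{dual} and Corollary \ref{cor} in the Appendix.

\section{Controlling the velocity near the final time}\label{S2}

\subsection{Notation and statement of the result}

In the whole article we fix concentric open Euclidean balls and two integers,
$$
B_0\Subset B_1\Subset B_2\Subset B_3\Subset\omega,\qquad K=2m+6,\qquad k=K+d+2 .
$$
Thus $k>d+2$ and $H^{k-1}\subset C^K$. We denote by $\bV^j$ the space of divergence free fields in $H^j(\T)$ and by $\PP$ the Leray projector.

A \emph{controlled trajectory} on a time interval is a pair $(u,A)$ with the regularity \eqref{class} which satisfies $\eqref{OB}_{2,3}$ on $\T$, and $\eqref{OB}_1$ with $h=0$ outside $B_3$, for some $p\in L^2(H^m(\T))$. Defining $h$ by $\eqref{OB}_1$ then gives an admissible control. Controlled trajectories with matching end values can be concatenated.

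{\bf A cut-off operator.}
Let $\chi_1\in C_c^\infty(B_2)$ be equal to $1$ near $\overline{B_1}$. Let $\mathcal B$ be the Bogovskii operator of the annulus $B_2\setminus\overline{B_1}$. It is a right inverse of the divergence, bounded from the mean free functions of $H^j_0$ to $H^{j+1}_0$ for all $j$ \cite[Section III.3]{G}. If $\dv v=0$ outside $B_1$, then $\nabla\chi_1\cdot v=-\dv((1-\chi_1)v)$ is mean free, and we set $Pv=(1-\chi_1)v+\mathcal B(\nabla\chi_1\cdot v)$. The operator $P$ is bounded for every $H^j$ norm, and
\begin{equation}\label{P}
\dv Pv=0\ \text{ in }\T,\qquad Pv=0\ \text{ in }B_1,\qquad Pv=v\ \text{ outside }B_2 .
\end{equation}

{\bf Transport equations.}
We use the following standard facts, see e.g. \cite[Chapter 3]{BCD}. Let $n\geq m$, $c\in[0,1]$, $U\in L^1(H^{n+1})$ and $G\in L^1(H^n)$, on a time interval of length at most $1$. The equation $\partial_tS+\Lie_US+cS=G$, with datum $S_0\in H^n$ at either end, has a unique solution in $C(H^n)$, and
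\begin{equation}\label{T}
\|S\|_{L^\infty(H^j)}\leq C\big(\|S_0\|_{H^j}+\|G\|_{L^1(H^j)}\big),\qquad j=n-1,\ n,
\end{equation}
where $C$ depends only on a bound for $\|U\|_{L^1(H^{n+1})}$. Applying this to differences, we see that, as long as the data stay bounded in the above spaces,
\begin{equation}\label{Lip}
\begin{array}{c}
(U,G,S_0,c)\mapsto S\ \text{ is Lipschitz from}\\
L^1(H^n)\times L^1(H^{n-1})\times H^{n-1}\times[0,1]\ \text{ to }\ C(H^{n-1}).
\end{array}
\end{equation}
The same holds for scalar transport equations.

{\bf Weights.}
For $t\in(T-1,T)$, set
$$
\tau(t)=\frac1{(T-t)(1-T+t)} .
$$
Then $\tau\geq4$, $|\tau'|\leq\tau^2$, and $\tau'\geq\tau^2/2$ on $[T-1/4,T)$. A smooth function $\alpha\geq1$ on $\T$ is chosen in Section \ref{S22}. At time $t$ we use the norms
$$
|z|_j^2=\sum_{|\beta|\leq j}\tau^{2(j-|\beta|)}\|e^{\tau\alpha}\partial^\beta z\|_{L^2(\T)}^2 ,
$$
which satisfy $|z|_{j-1}\leq\tau^{-1}|z|_j$ and $|\nabla z|_{j-1}\leq C|z|_j$. For $T_1>\max\{0,T-1/4\}$, let $\bF$ and $\bW$ be the Hilbert spaces of vector fields on $(T_1,T)\times\T$ with norms
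$$
\|F\|_{\bF}^2=\int_{T_1}^T\tau|F|_{k-1}^2\,dt,\qquad
\|w\|_{\bW}^2=\int_{T_1}^T\big(|w|_{k+1}^2+|\partial_tw|_{k-1}^2\big)dt .
$$

\begin{theorem}\label{slow}
For every $T_1<T$ close enough to $T$, there are $\delta_0,c_1\in(0,1)$ and $C>0$ with the following property. For $\delta\in(0,\delta_0]$ there is a mapping
$$
\mathscr F_1:(F,r_1)\mapsto(\widetilde F,a,\sigma_1)\in\bF\times\bV^{k+1}\times H^k,
$$
defined for $(F,r_1)\in\bF\times\bV^k$ with $\|F\|_{\bF}\leq\delta$ and $\|r_1\|_{H^k}\leq c_1\delta$, such that:
\begin{enumerate}
\item[(i)] $\sigma_1$ is a symmetric tensor, $\|\widetilde F\|_{\bF}\leq\delta$ and $\|a\|_{H^{k+1}}+\|\sigma_1\|_{H^k}\leq C\delta$;
\item[(ii)] $\mathscr F_1$ is sequentially continuous for the weak topologies;
\item[(iii)] if $\widetilde F=F$, there is a controlled trajectory on $[T_1,T]$ from $(\ou(T_1)+a+Pr_1,\ \oA(T_1)+\sigma_1)$ to $(\ou,\oA)(T)$.
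\end{enumerate}
\end{theorem}

In the rest of this section, constants do not depend on $T_1$ unless this is indicated.

\subsection{Carleman estimates and linear problems}\label{S22}

Let $\mathcal O=\T\setminus\overline{B_0}$, and let $\psi:\T\to[0,1]$ be smooth with no critical point in $\overline{\mathcal O}$. Set $\alpha=s_0(e^{2\lambda}-e^{\lambda\psi})$. We need only the interior form of the classical Carleman estimates \cite{FI,LL}. For $\lambda$ large and fixed, there is $C$ such that, for all large $s_0$,
\begin{align}
s_0^3\iint\tau^3|z|^2e^{-2\tau\alpha}&\leq C\iint|\partial_tz+\nu\Delta z|^2e^{-2\tau\alpha},&&z\in C_c^\infty((T-1,T)\times\mathcal O),\label{C0}\\
n^3\int|z|^2e^{-2n\alpha}&\leq C\int|\Delta z|^2e^{-2n\alpha},&&z\in C^\infty_c(\mathcal O),\quad n\geq1.\label{Cell}
\end{align}
Apply \eqref{C0} to $\tau^{-k-1}z$. As $|\tau'|\leq\tau^2$, the commutator is absorbed for $s_0$ large. We fix such an $s_0$, with $\alpha\geq1$, and obtain
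\begin{equation}\label{Cpar}
\iint\tau^{1-2k}|z|^2e^{-2\tau\alpha}\leq C\iint\tau^{-2-2k}|\partial_tz+\nu\Delta z|^2e^{-2\tau\alpha}.
\end{equation}
We also fix $\chi_0\in C_c^\infty(B_1)$ equal to $1$ near $\overline{B_0}$.

\begin{lemma}\label{heat}
There is a linear operator $\mathcal K:\bF\to\bW$ such that $(\partial_t-\nu\Delta)\mathcal KF=F$ outside $B_1$, and
$$
\|\mathcal KF\|_{\bW}\leq C_0\|F\|_{\bF},\qquad\|(\mathcal KF)(T_1)\|_{H^{k+1}}\leq C(T_1)\|F\|_{\bF}.
$$
\end{lemma}

\begin{proof}
Extend $F$ by zero to $(T-1,T)$. By \eqref{Cpar}, the linear form $-(\partial_t+\nu\Delta)z\mapsto\iint F\cdot z$ is well defined, and has norm at most $C\|F\|_{\bF}$ in $L^2(\tau^{-2-2k}e^{-2\tau\alpha})$. Its Riesz representative in the closure of its domain yields $w$, linear in $F$, with
$$
\partial_tw-\nu\Delta w=F\ \text{ in }(T-1,T)\times\mathcal O,\qquad\iint\tau^{2k+2}|w|^2e^{2\tau\alpha}\leq C\|F\|_{\bF}^2 .
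$$
For $x_0\in\supp(1-\chi_0)$ and $t_0\in(T-1,T)$, let $\ell=c/\tau(t_0)$ and $Q_\ell=\{|t-t_0|<\ell^2,\ |x-x_0|<\ell\}$. Since $|(1/\tau)'|\leq1$, for a small fixed $c$ the cylinder $Q_{2\ell}$ lies in $(T-1,T)\times\mathcal O$, and the oscillations of $\tau$ and $\tau\alpha$ on it are bounded uniformly. Interior regularity and scaling give
$$
\sum_{|\beta|\leq k+1}\ell^{2|\beta|}\|\partial^\beta w\|^2_{L^2(Q_\ell)}
\leq C\|w\|^2_{L^2(Q_{2\ell})}+C\sum_{|\beta|\leq k-1}\ell^{2|\beta|+4}\|\partial^\beta F\|^2_{L^2(Q_{2\ell})}.
$$
Multiply by $\tau(t_0)^{2k+2}e^{2\tau(t_0)\alpha(x_0)}$ and sum over a covering by cylinders $Q_\ell$ whose doubles have bounded overlap. For $\mathcal KF=(1-\chi_0)w$, this bounds $\int|\mathcal KF|_{k+1}^2$ by $C\|F\|_{\bF}^2$. The equation then bounds the time derivative. Finally, $w$ solves the homogeneous heat equation in $(T-1,T_1)\times\mathcal O$, so interior regularity gives the estimate at $t=T_1$.
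\end{proof}

\begin{lemma}\label{press}
There are linear operators $E(t)$, smooth in $t\in(T-1,T)$, such that $\Delta E(t)g=g$ outside $B_1$ and, for all $j\geq0$,
$$
|E(t)g|_{j+2}\leq C_j\tau^{1/2}|g|_j,\qquad|E'(t)g|_{j+2}\leq C_j\tau^{5/2}|g|_j .
$$
\end{lemma}

\begin{proof}
By \eqref{Cell} and the same duality argument, for each integer $n\geq1$ there is $\phi$, linear in $g$, with $\Delta\phi=g$ in $\mathcal O$ and $\|e^{n\alpha}\phi\|_{L^2(\mathcal O)}\leq Cn^{-3/2}\|e^{n\alpha}g\|_{L^2}$. Set $E_ng=(1-\chi_0)\phi$. When $|\tau-n|\leq1$, interior elliptic estimates on balls of radius $c/n$ give
$$
|E_ng|_{j+2}\leq C\tau^{j+2}\|e^{n\alpha}\phi\|_{L^2(\mathcal O)}+C|g|_j\leq C\tau^{1/2}|g|_j .
$$
Take $E(t)=\sum_n\vartheta(\tau(t)-n)E_n$, where $\vartheta\in C_c^\infty(-1,1)$ and $\sum_{n\in\mathbb Z}\vartheta(\cdot-n)=1$.
\end{proof}

\subsection{Weighted estimates on the stress}

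For a field $v$, not necessarily divergence free, let $\sigma=\Sigma[v]$ solve
\begin{equation}\label{sig}
\partial_t\sigma+\Lie_{\ou+v}\sigma+\sigma=-\Lie_v\oA\ \text{ in }(T_1,T)\times\T,\qquad\sigma(T)=0 .
\end{equation}
This means that $(\ou+v,\oA+\sigma)$ satisfies the constitutive law.

\begin{lemma}\label{gain}
If $T_1$ is close enough to $T$ and $\|v\|_{L^2(H^{k+1})}+\|v\|_{L^\infty(H^k)}\leq1$, then
$$
\int_{T_1}^T\tau^3|\Sigma[v]|_k^2\,dt\leq C\int_{T_1}^T\tau^{-1}|v|_{k+1}^2\,dt .
$$
\end{lemma}

\begin{proof}
We multiply the right hand side of \eqref{sig} by $1_{t<T'}$, so that $\sigma$ vanishes near $T$, and prove the estimate uniformly in $T'<T$. The lemma then follows from \eqref{T} and Fatou's lemma. By \eqref{T}, $\|\sigma\|_{L^\infty(H^k)}\leq C$.

Let $D_t=\partial_t+(\ou+v)\cdot\nabla$ and, for $|\beta|\leq k$, $\mu_\beta=\tau^{k-|\beta|+1/2}e^{\tau\alpha}$. These weights increase along the particle paths:
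\begin{equation}\label{mono}
D_t\log\mu_\beta\geq\tau'\alpha-C\tau\geq\tau^2/2-C\tau .
\end{equation}
By \eqref{sig}, $D_t\partial^\beta\sigma$ is a sum of terms of two kinds. Those of the first kind are derivatives of $\sigma$ of order at most $|\beta|$, or of $v$ of order at most $|\beta|+1$, with bounded coefficients. The others are products $\partial^{\beta'}\nabla v\,\partial^{\beta''}\sigma$ with $|\beta'|+|\beta''|=|\beta|$. In such a product one of $|\beta'|$, $|\beta''|$ is at most $k/2$, and the corresponding factor is bounded in $L^\infty$ because $k>d+2$. Hence
$$
\|\mu_\beta D_t\partial^\beta\sigma\|_{L^2}\leq C\tau^{1/2}\big(|\sigma|_k+|v|_{k+1}\big).
$$
We have $\sum_\beta\|\mu_\beta\partial^\beta\sigma\|_{L^2}^2=\tau|\sigma|_k^2$, and $\dv v$ is bounded. The $L^2$ energy identity and \eqref{mono} thus give
$$
\frac12\frac d{dt}\big(\tau|\sigma|_k^2\big)\geq\Big(\frac{\tau^3}2-C\tau^2\Big)|\sigma|_k^2-C\tau|v|_{k+1}|\sigma|_k .
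$$
The integral of the left hand side over $(T_1,T)$ is nonpositive. For $\tau(T_1)$ large, the Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{slow}}

{\bf Definition of $\mathscr F_1$.}
Let $\zeta(t)$ be smooth, equal to $1$ near $T_1$ and to $0$ near $T$. With $z(t)=e^{\nu(t-T_1)\Delta}r_1$, set
$$
w=\zeta z+\mathcal K(F-\zeta'z),\qquad\phi=E(t)\dv w,\qquad v=w-\nabla\phi .
$$
Outside $B_1$ we have $\partial_tw-\nu\Delta w=F$ and $\dv v=0$. We define
\begin{align*}
\widetilde F&=-\ou\cdot\nabla w-(\nabla\ou)^T(w-v)-v\cdot\nabla\ou-v\cdot\nabla v+\kappa\dv\Sigma[v],\\
a&=P(v(T_1)-r_1),\qquad\sigma_1=\Sigma[Pv](T_1).
\end{align*}

{\bf Estimates.}
By Lemma \ref{heat}, $\|w\|_{\bW}\leq C_0\|F\|_{\bF}+C(T_1)\|r_1\|_{H^k}$. We choose $c_1=c_1(T_1)$ so that $\|w\|_{\bW}\leq2C_0\delta$. By Lemma \ref{press},
\begin{equation}\label{vw}
|v|_{k+1}\leq C\tau^{1/2}|w|_{k+1},\qquad|\partial_tv|_{k-1}\leq C\tau^{1/2}\big(|\partial_tw|_{k-1}+|w|_{k+1}\big).
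\end{equation}
Since $\alpha\geq1$, it follows that $v(T)=0$ and
\begin{equation}\label{vun}
\|v\|_{L^2(H^{k+1})}+\|\partial_tv\|_{L^2(H^{k-1})}+\|v\|_{L^\infty(H^k)}\leq C\delta .
\end{equation}
In particular Lemma \ref{gain} applies for $\delta_0$ small, and \eqref{T} gives the bound on $\sigma_1$. As $\dv r_1=0$, we have $v(T_1)-r_1=w_1-\nabla E(T_1)\dv w_1$ with $w_1=\mathcal K(F-\zeta'z)(T_1)$. Lemmas \ref{heat} and \ref{press} then give $\|a\|_{H^{k+1}}\leq C(T_1)\delta$.

We turn to $\widetilde F$. Its first three terms contribute to $\tau|\widetilde F|_{k-1}^2$ at most
$$
C\tau\big(|w|_k^2+|v|_{k-1}^2\big)\leq C\tau^{-1}|w|_{k+1}^2 .
$$
For the fourth, we bound in $L^\infty$ the factor with fewer derivatives in Leibniz' formula:
$$
\tau|v\cdot\nabla v|_{k-1}^2\leq C\tau\|v\|_{H^k}^2|v|_k^2\leq C\delta^2|w|_{k+1}^2 .
$$
For the last one, Lemma \ref{gain} and \eqref{vw} yield
$$
\int_{T_1}^T\tau|\dv\Sigma[v]|_{k-1}^2\leq C\tau(T_1)^{-2}\int_{T_1}^T\tau^3|\Sigma[v]|_k^2\leq C\tau(T_1)^{-2}\|w\|_{\bW}^2 .
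$$
Therefore $\|\widetilde F\|_{\bF}\leq C(\tau(T_1)^{-1/2}+\delta)\delta$. This is at most $\delta$ if $T_1$ is close to $T$ and $\delta_0$ is small, which proves (i).

{\bf Continuity.}
The fields $w$, $v$ and $a$ are bounded linear functions of $(F,r_1)$. If $(F,r_1)$ converges weakly, then $v$ converges strongly in $L^2(H^k)$, by \eqref{vun} and the Aubin-Lions lemma. By \eqref{Lip}, $\Sigma[v]$ and $\Sigma[Pv]$ converge in $C(H^{k-1})$. So $\widetilde F$ and $\sigma_1$ converge as distributions to the values corresponding to the limit. Being bounded, they converge weakly. This proves (ii).

{\bf The controlled trajectory.}
Assume $\widetilde F=F$. Since $w=v+\nabla\phi$ and $\ou\cdot\nabla\nabla\phi+(\nabla\ou)^T\nabla\phi=\nabla(\ou\cdot\nabla\phi)$, we have, outside $B_1$,
$$
\partial_tv+\ou\cdot\nabla v+v\cdot\nabla\ou+v\cdot\nabla v-\nu\Delta v+\nabla\big(\partial_t\phi-\nu\Delta\phi+\ou\cdot\nabla\phi\big)=\kappa\dv\Sigma[v].
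$$
The function in parentheses belongs to $L^2(H^k)$. The field $\ou+v$ is bounded uniformly. Hence, for $T-T_1$ small, its paths issued from outside $B_3$ do not meet $\overline{B_2}$ before time $T$. Integrating \eqref{sig} along them and using \eqref{P}, we get $\Sigma[v]=\Sigma[Pv]$ outside $B_3$. Thus $(\ou+Pv,\ \oA+\Sigma[Pv])$ is a controlled trajectory with the end values stated in (iii). \qed

\section{Producing a stress by stirring}\label{S3}

\subsection{Statement of the result}

In this section we work in $\R^d$. A \emph{stirring} on a compact interval $J$ is a divergence free field $U\in C^{m+1}(\R\times\R^d)$, compactly supported in $J\times\R^d$, whose flow $Z_t$ equals the identity at both ends of $J$. In view of \eqref{Lag}, we define its \emph{gain} by
$$
\mathcal G(U)=\int_J(Z_t^*I-I)\,dt .
$$
Gains add up when stirrings are concatenated. We write $\|R\|_{C^K}=\max_{|\beta|\leq K}\|\partial^\beta R\|_{L^\infty}$.

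\begin{theorem}\label{stir}
There are a nonnegative $b\in C_c^\infty(B_1)$ and $c_0>0$ with the following property. Let $J$ be a compact interval of positive length, $\eta>0$, and
$$
H=\eta bI+\sum_l\varphi_l^2\,\xi_l\otimes\xi_l+R,
$$
where the sum is finite, $\varphi_l\in C_c^\infty(B_0)$, the $\xi_l$ are unit vectors, and $R\in C^K$ is symmetric, supported in $\overline{B_0}$, with $\|R\|_{C^K}\leq c_0\eta$. Then there is a stirring $U$ on $J$, supported in $J\times B_1$, such that $\mathcal G(U)=H$.
\end{theorem}

It is essential for Section \ref{S4} that $b$ and $c_0$ do not depend on $J$.

\subsection{Approximation of rank one tensors}

\begin{lemma}\label{block}
Let $\mathcal S\subset C_c^\infty(\R^d)$ be bounded in $W^{j,\infty}$ for every $j$. Let $\xi$ be a unit vector and $\Lambda,\gamma>0$. There is $M>0$ such that, for all $\varphi\in\mathcal S$ and $\theta\in(0,\Lambda]$, there is a smooth stirring $U$ on $[0,1]$, supported in $(0,1)\times\supp\varphi$, with
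$$
\|U\|_{C^{m+1}}\leq M\theta,\qquad\|\mathcal G(U)-\theta^2\varphi^2\,\xi\otimes\xi\|_{C^K}\leq\gamma\theta^2 .
$$
\end{lemma}

\begin{proof}
Let $\xi^\perp$ be a unit vector orthogonal to $\xi$. For $\epsilon\in(0,1]$ and a phase $\vartheta\in\R$, set $\Theta=\xi^\perp\cdot x/\epsilon+\vartheta$ and $\Psi=\epsilon^2\varphi\sin\Theta$. The field
$$
w_\vartheta=(\xi^\perp\cdot\nabla\Psi)\,\xi-(\xi\cdot\nabla\Psi)\,\xi^\perp
$$
is divergence free and supported in $\supp\varphi$. It equals $\epsilon W(x,\Theta,\epsilon)$, where
$$
W=\varphi\cos\Theta\,\xi+\epsilon\sin\Theta\,\big((\xi^\perp\cdot\nabla\varphi)\,\xi-(\xi\cdot\nabla\varphi)\,\xi^\perp\big).
$$
Its flow at time $r$ is therefore $Z^\vartheta_r(x)=x+\epsilon\,\Xi(r,x,\Theta,\epsilon)$, where
$$
\partial_r\Xi=W(x+\epsilon\Xi,\ \Theta+\xi^\perp\cdot\Xi,\ \epsilon),\qquad\Xi|_{r=0}=0 .
$$
In this equation we regard $\Theta$ as an independent variable and allow $\epsilon=0$. The solution is $2\pi$-periodic in $\Theta$. For bounded $r$, each of its derivatives in $(r,x,\Theta,\epsilon)$ is bounded uniformly in $\varphi\in\mathcal S$. At $\epsilon=0$ it is $\Xi=r\varphi\cos\Theta\,\xi$.

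The matrix $\nabla Z_r^\vartheta$ equals $Q=I+\epsilon\nabla_x\Xi+\partial_\Theta\Xi\otimes\xi^\perp$ and has determinant $1$, so $Q^{-1}$ is a polynomial in the entries of $Q$. Taylor's formula in $r$ gives
$$
(Z_r^\vartheta)^*I=Q^{-1}Q^{-T}=I+r\,\Gamma_1(x,\Theta,\epsilon)+r^2\,\Gamma_2(r,x,\Theta,\epsilon),
$$
where $\Gamma_2$ satisfies the same kind of uniform bounds as $\Xi$. At $\epsilon=0$ we have $Q^{-1}=I+r\varphi\sin\Theta\,\xi\otimes\xi^\perp$, hence $\Gamma_2=\varphi^2\sin^2\Theta\,\xi\otimes\xi$.

Fix $\mu\in C_c^\infty(0,1)$ with $\int\mu=0$ and $\int\mu^2=2$. For $0\leq i<N$ and $t\in[i/N,(i+1)/N]$, set $U=\theta N\mu'(Nt-i)\,w_{2\pi i/N}$. On this interval the flow of $U$ is $Z^{2\pi i/N}_{\theta\mu(Nt-i)}$. Thus $U$ is a stirring. The term $\Gamma_1$ does not contribute to its gain, and
$$
\theta^{-2}\mathcal G(U)(x)=\frac1N\sum_{i=0}^{N-1}\int_0^1\mu(t)^2\,\Gamma_2\Big(\theta\mu(t),x,\frac{\xi^\perp\cdot x}\epsilon+\frac{2\pi i}N,\epsilon\Big)dt .
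$$
For fixed $\epsilon$, as $N\to\infty$, this Riemann sum converges in $C^K$, uniformly in $\varphi$ and $\theta$, to
$$
\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^1\mu(t)^2\,\Gamma_2(\theta\mu(t),x,\Theta,\epsilon)\,dt\,d\Theta .
$$
This expression no longer contains the fast variable $x/\epsilon$. It therefore differs from $\varphi^2\xi\otimes\xi$ by $O(\epsilon)$ in $C^K$, uniformly in $\varphi$ and $\theta$. We choose $\epsilon$ and then $N$, both independent of $\varphi$ and $\theta$. The bound on $U$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{stir}}

{\bf Choice of $c_0$ and $b$.}
Let $\hat\xi_1,\dots,\hat\xi_L$ be the vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$, where $(e_i)$ is the canonical basis. The tensors $\hat\xi_l\otimes\hat\xi_l$ span the symmetric matrices, and their sum is $dI$. So there is $c>0$ such that
\begin{equation}\label{nash}
I+S=\sum_{l=1}^Lg_l(S)^2\,\hat\xi_l\otimes\hat\xi_l\qquad\text{for symmetric $S$ with }|S|\leq2c,
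\end{equation}
where $g_l>0$ and $g_l^2-1/d$ is a linear form. We set $c_0=c/2$.

Choose concentric balls $B_0=O_0\Subset O_1\Subset\cdots$, all contained in one compact subset of $B_1$, such that the radii of $O_n$ and $O_{n+1}$ differ by $2d_0(n+1)^{-2}$ for some $d_0>0$. Take $\psi_n\in C_c^\infty(O_{n+1})$ equal to $1$ within distance $d_0(n+1)^{-2}$ of $O_n$, with $\|\psi_n\|_{C^j}\leq C_j(n+1)^{2j}$. Then
$$
b=\sum_{n\geq0}2^{-(K-2)n}\psi_n^2
$$
belongs to $C_c^\infty(B_1)$. We put
$$
\eta_n=2^{-(K-2)n}\eta,\qquad\|S\|_{(n)}=\max_{|\beta|\leq K}2^{-n|\beta|}\|\partial^\beta S\|_{L^\infty}.
$$

{\bf The first stirring.}
Divide the first half of $J$ into equal intervals, one for each $\varphi_l$, of length $\ell$. Rescaling time from $[0,1]$ to such an interval multiplies the gain by $\ell$. Lemma \ref{block}, with $\theta^2=1/\ell$ and $\gamma$ small, thus gives a stirring $U_{-1}$ such that
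$$
R_0=R+\sum_l\varphi_l^2\,\xi_l\otimes\xi_l-\mathcal G(U_{-1})
$$
satisfies the case $n=0$ of
\begin{equation}\label{ind}
\supp R_n\subset\overline{O_n},\qquad\|R_n\|_{(n)}\leq c\eta_n .
\end{equation}

{\bf The iteration.}
Divide the second half of $J$ into consecutive intervals of lengths $\ell_n=2^{-n-2}|J|$, $n\geq0$. Assuming \eqref{ind}, we construct a stirring $U_n$ on the $n$-th interval such that
\begin{equation}\label{next}
R_{n+1}=\eta_n\psi_n^2I+R_n-\mathcal G(U_n)
\end{equation}
satisfies \eqref{ind} at rank $n+1$.

Fix $\gamma_0>0$ with $d\gamma_0\leq2^{1-K}$ and $\gamma_02^{-n}\leq d_0(n+1)^{-2}$ for all $n$. Let $R_n^\flat$ be the convolution of $R_n$ with a standard nonnegative mollifier of radius $\gamma_02^{-n}$. We estimate $\partial^\beta(R_n-R_n^\flat)$ by the mean value theorem if $|\beta|<K$, and by $2\|\partial^\beta R_n\|_{L^\infty}$ if $|\beta|=K$. This gives
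\begin{equation}\label{moll}
\|R_n-R_n^\flat\|_{(n+1)}\leq2^{1-K}c\eta_n=c\eta_{n+1}/2 .
\end{equation}
Since $\psi_n=1$ on $\supp R_n^\flat$, \eqref{nash} yields
$$
\eta_n\psi_n^2I+R_n^\flat=\eta_n\sum_{l=1}^L\varphi_{n,l}(2^nx)^2\,\hat\xi_l\otimes\hat\xi_l,\qquad
\varphi_{n,l}(2^nx)=\psi_n(x)\,g_l\big(R_n^\flat(x)/\eta_n\big).
$$
For every $j$, $\|\varphi_{n,l}\|_{C^j}$ is bounded by a constant which depends neither on $n$ nor on $R_n$, because $|\partial^\beta R_n^\flat|\leq C_\beta2^{n|\beta|}\eta_n$ for all $\beta$. The numbers $\theta_n=(L\eta_n/\ell_n)^{1/2}$ are $O(2^{-n(K-3)/2})$. We may therefore apply Lemma \ref{block} to $\varphi_{n,l}$, $\hat\xi_l$ and $\theta_n$, with $\gamma=2^{1-K}c/L$ and a constant $M$ independent of $n$. Let $U_{n,l}$ be the resulting stirrings.

Divide the $n$-th interval into $L$ equal parts, with left endpoints $t_{n,l}$, and set
$$
U_n(t,x)=\sum_{l=1}^L\frac{L}{2^n\ell_n}\,U_{n,l}\Big(\frac{L(t-t_{n,l})}{\ell_n},\,2^nx\Big).
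$$
This stirring is supported in $O_{n+1}$ in space, and its gain is $\frac{\ell_n}L\sum_l\mathcal G(U_{n,l})(2^nx)$. Hence
$$
\|\mathcal G(U_n)-\eta_n\psi_n^2I-R_n^\flat\|_{(n)}\leq L\gamma\eta_n=c\eta_{n+1}/2 .
$$
Together with \eqref{moll} and $\|\cdot\|_{(n+1)}\leq\|\cdot\|_{(n)}$, this proves \eqref{ind} at rank $n+1$.

{\bf Conclusion.}
As $K=2m+6$, we have $\|U_n\|_{C^{m+1}}\leq C\theta_n2^{n(m+1)}\leq C2^{-n/2}$. So $U=\sum_{n\geq-1}U_n$ belongs to $C^{m+1}$. Its flow is the identity at the end of each subinterval, hence at the end of $J$ by continuity. Summing \eqref{next} and using $R_n\to0$, we get $\mathcal G(U)=\mathcal G(U_{-1})+R_0+\eta bI=H$. \qed

\section{Proof of Theorem \ref{main}}\label{S4}

\subsection{Main steps of the proof}

The first step is an approximate result, proved in Section \ref{S43}.

\begin{theorem}\label{track}
Let $(u_0,A_0)$ be a state, $u^\sharp$ a smooth divergence free field, $T_1\in(0,T)$ and $\gamma>0$. There is a controlled trajectory $(u^\flat,A^\flat)\in C([0,T_1];C^\infty(\T))$ starting from $(u_0,A_0)$ such that
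$$
\|A^\flat(T_1)-\mathcal A_{T_1}[u^\sharp,A_0]\|_{L^\infty}\leq\gamma .
$$
\end{theorem}

The second step turns a strict inequality into an equality. It is proved in Section \ref{S44}.

\begin{theorem}\label{exact}
Let $T_1$ be as in Theorem \ref{slow}, and let $(u^\flat,A^\flat)\in C([0,T_1];C^\infty(\T))$ be a controlled trajectory with $A^\flat(T_1)<\oA(T_1)$. For $\eps>0$ small, there is a controlled trajectory on $[T_1-\eps,T]$ from $(u^\flat,A^\flat)(T_1-\eps)$ to $(\ou,\oA)(T)$.
\end{theorem}

Let us deduce Theorem \ref{main}. Assume \eqref{H}. We choose $T_1$ so close to $T$ that Theorem \ref{slow} applies and $\mathcal A_{T_1}[u^\sharp,A_0]<\oA(T_1)$. Theorem \ref{track} with $\gamma$ small, followed by Theorem \ref{exact}, shows that $(u_0,A_0)\in\mathcal C_T$. By \eqref{Lag}, condition \eqref{H} is open in $A_0$ for the uniform norm. So these states are interior to $\mathcal C_T$.

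Conversely, let $(u_0,A_0)\in\mathcal C_T$, and let $u$ be the velocity of a corresponding solution. By \eqref{Lag}, $\mathcal A_T[u,A_0-\eta I]<\oA(T)$ for all $\eta>0$. This inequality persists if $u$ is replaced by a smooth divergence free field close to it in $C([0,T];C^2)$. Thus $(u_0,A_0-\eta I)$ satisfies \eqref{H}, which proves the density statement. If $(u_0,A_0)$ is interior to $\mathcal C_T$, we apply this argument to $(u_0,A_0+\eta I)$ with $\eta$ small, and find that $(u_0,A_0)$ satisfies \eqref{H}. This proves Theorem \ref{main}.

\subsection{A fast flow through the control region}

The following lemma is of a kind classical in the return method \cite{Co,CF}.

\begin{lemma}\label{flush}
There are a smooth divergence free field $y$ on $[0,1]\times\T$ vanishing near $s=0$ and $s=1$, with flow $Y_s$, finitely many disjoint compact intervals $J_i\subset(0,1)$ of positive length, and smooth functions $\rho_i$ on $\T$ with $\sum_i\rho_i^2=1$, such that:
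\begin{enumerate}
\item[(i)] outside $B_0$, $y$ is the gradient of a smooth function defined on $[0,1]\times\T$;
\item[(ii)] $Y_1$ is the identity;
\item[(iii)] for $s\in J_i$, $y(s)=0$ and $Y_s(\supp\rho_i)\subset B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal V=\{\PP g:\ g\in C_c^\infty(B_0;\R^d)\}$. These fields are gradients outside $B_0$. We claim that their values at any point $x$ fill $\R^d$. For $x\in B_0$, it suffices to use divergence free $g$. Let $x\notin B_0$, and suppose that $\xi\cdot\PP g(x)=0$ for all $g$. If $G$ is the Green function of the torus, this means that $\nabla(\xi\cdot\nabla G)(x-\cdot)$ vanishes in $B_0$. This field is harmonic in the connected set $\T\setminus\{x\}$, so it vanishes there. The singularity of $G$ then forces $\xi=0$.

By the inverse function theorem, the orbits of the group generated by the flows of the fields in $\mathcal V$ are open. Hence there is only one orbit. Each point thus has a neighborhood which is sent into $B_0$ by a finite composition of such flows. Extract a finite covering, and choose $(\rho_i)$ subordinate to it. For each $i$ in turn, run the corresponding flows, pause, and run them backward. A smooth reparametrization of time gives $y$.
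\end{proof}

We fix smooth functions $\pi_i$ on $[0,1]$, equal to $0$ before $J_i$ and to $1$ after $J_i$, and set $\mathcal Mv=y\cdot\nabla v+(\nabla y)^Tv$. Given divergence free fields $u_-$ and $u_+$, define $z$ and $v^0=v^0[u_-,u_+]$ by
$$
(\nabla Y_s)^T\big(z(s)\circ Y_s\big)=u_-+\sum_i\pi_i(s)\rho_i^2\,(u_+-u_-),\qquad v^0=\PP z .
$$
By Lemma \ref{flush}, $\partial_sz+\mathcal Mz$ is supported in $B_0$. Since $\mathcal M\nabla q=\nabla(y\cdot\nabla q)$, we obtain
$$
v^0(0)=u_-,\qquad v^0(1)=u_+,\qquad\partial_sv^0+\mathcal Mv^0\ \text{ is a gradient outside }B_0 .
$$
Here and below, gradients are those of functions defined on all of $\T$. The linear map $(u_-,u_+)\mapsto v^0$ is bounded from $\bV^j\times\bV^j$ to $C(\bV^j)\cap C^1(\bV^{j-1})$.

On an interval $[t_0,t_0+\eps]$, $\eps\leq1$, we use the fast time $s=(t-t_0)/\eps$. Outside $B_0$, the fields $\partial_sy$, $y\cdot\nabla y$ and $\Delta y$ are gradients, and $y\cdot\nabla v+v\cdot\nabla y=\mathcal Mv$. Consequently $u=\eps^{-1}y+v^0+r$ and a tensor $A$ satisfy $\eqref{OB}_1$ with $h=0$ outside $B_0$ as soon as
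\begin{equation}\label{req}
\partial_sr+\PP\mathcal Mr-\eps\nu\Delta r=\eps\,\PP G,\qquad r(0)=0,
\end{equation}
where
\begin{equation}\label{Gdef}
G=\nu\Delta v^0-(v^0+r)\cdot\nabla(v^0+r)+\kappa\dv A+f .
\end{equation}
For any source $G$, the solution of \eqref{req} is divergence free and satisfies, with $C_j$ independent of $\eps$,
\begin{equation}\label{ren}
\frac d{ds}\|r\|_{H^j}^2+\eps\nu\|r\|_{H^{j+1}}^2\leq C_j\|r\|_{H^j}^2+C_j\eps\|G\|_{H^{j-1}}^2 .
\end{equation}

\subsection{Proof of Theorem \ref{track}}\label{S43}

We use the standard local theory of \eqref{OB}, see \cite{GS,CM}. Smooth data give a unique smooth solution, which persists as long as its $H^k$ norm is bounded and depends continuously on the data in $C^\infty$. The energy method behind these facts is unaffected by the smooth linear terms of order at most one and the smooth sources which appear in \eqref{req}--\eqref{Gdef}.

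{\bf A solution with jumps in the velocity.}
Let $t_n=nT_1/N$. On each $[t_n,t_{n+1})$ we solve \eqref{OB} with $h=0$. At $t_n$ we reset the velocity to $u^\sharp(t_n)$ and keep $A$ continuous, starting from $A(0)=A_0$. Put
$$
v=u-u^\sharp,\qquad\sigma=A-\mathcal A_t[u^\sharp,A_0],\qquad\mathcal E=\|v\|_{H^k}^2+\|\sigma\|_{H^k}^2 .
$$
The pair $(u^\sharp,\mathcal A_t[u^\sharp,A_0])$ satisfies the constitutive law exactly, and the momentum equation up to a fixed smooth force. As long as $\mathcal E\leq1$, energy estimates give
\begin{align*}
\frac d{dt}\|v\|_{H^k}^2+\nu\|v\|_{H^{k+1}}^2&\leq C\mathcal E+C\|v\|_{H^k},\\
\frac d{dt}\|\sigma\|_{H^k}^2&\leq C\mathcal E+C\|v\|_{H^{k+1}}\|\sigma\|_{H^k},
\end{align*}
with $C$ independent of $N$. Since $v(t_n)=0$, the first inequality gives $\|v\|_{H^k}^2\leq C/N$. Adding the two, we get $\mathcal E'\leq C\mathcal E+CN^{-1/2}$. The resets do not increase $\mathcal E$, and $\mathcal E(0)=0$. For $N$ large, the solution therefore exists up to $T_1$, with $\mathcal E\leq CN^{-1/2}$. We fix $N$ such that $\|\sigma(T_1)\|_{L^\infty}\leq\gamma/2$.

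{\bf Realization of a jump.}
Let $(u_-^\eps,A_-^\eps)$ be states converging in $C^\infty$ to $(u_-,A_-)$ as $\eps\to0$, and let $u_+=u^\sharp(t_n)$. On $[t_n,t_n+\eps]$, with $v^0=v^0[u_-^\eps,u_+]$ and $v=v^0+r$, we solve \eqref{req}--\eqref{Gdef} together with the constitutive law
$$
\partial_sA+\Lie_{y+\eps v}A=\eps(I-A),\qquad A(0)=A_-^\eps .
$$
Define $A^0$ by $Y_s^*A^0(s)=A_-^\eps$, so that $A^0(1)=A^\eps_-$. The difference $\sigma=A-A^0$ solves
$$
\partial_s\sigma+\Lie_{y+\eps v}\sigma=\eps\big(I-A-\Lie_vA^0\big),\qquad\sigma(0)=0 .
$$
Let $j\geq k$ and $\mathcal E_j=\|r\|_{H^j}^2+\|\sigma\|_{H^j}^2$. As long as $\mathcal E_j\leq1$, we have $\|G\|_{H^{j-1}}\leq C_j$ and
$$
\frac d{ds}\|\sigma\|_{H^j}^2\leq C_j\mathcal E_j+C_j\eps\big(1+\|r\|_{H^{j+1}}\big).
$$
With \eqref{ren}, this gives $\mathcal E_j'\leq C_j(\mathcal E_j+\eps)$. The case $j=k$ shows that a smooth solution exists on $[0,1]$ for $\eps$ small. For each $j$ we then have $\mathcal E_j(1)=O(\eps)$. Thus $(\eps^{-1}y+v,A)$ is a controlled trajectory starting from $(u_-^\eps,A_-^\eps)$, and its final state converges to $(u_+,A_-)$ in $C^\infty$.

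{\bf Conclusion.}
Starting from $(u_0,A_0)$, we use this trajectory on each $[t_n,t_n+\eps]$, and the free evolution on each $[t_n+\eps,t_{n+1}]$. By induction on $n$ and continuous dependence, the state at $t_{n+1}$ converges in $C^\infty$, as $\eps\to0$, to the left limit at $t_{n+1}$ of the solution with jumps. It remains to take $\eps$ small. \qed

\subsection{Proof of Theorem \ref{exact}}\label{S44}

We use the fast time on $[T_1-\eps,T_1]$, and write $(u_-,A_-)=(u^\flat,A^\flat)(T_1-\eps)$. Let $b$ and $c_0$ be given by Theorem \ref{stir}, and let $Y_{(i)}$ be the value of $Y_s$ on $J_i$. We fix $\eta>0$ so small that
\begin{equation}\label{D0}
D^0=\oA(T_1)-A^\flat(T_1)-\eta\sum_iY_{(i)}^*(bI)>0 .
\end{equation}
We shall choose first $\delta\in(0,\delta_0]$ and then $\eps$. The constants $C$ below depend on neither.

{\bf The fixed point mapping.}
Let $\mathcal X$ be the set of pairs $(F,r)$ with $F\in\bF$, $r\in L^2(0,1;\bV^{k+1})\cap H^1(0,1;\bV^{k-1})$, $r(0)=0$, and
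\begin{equation}\label{X}
\|F\|_{\bF}\leq\delta,\qquad\|r\|_{L^\infty(H^k)}+\sqrt\eps\,\|r\|_{L^2(H^{k+1})}+\|\partial_sr\|_{L^2(H^{k-1})}\leq c_1\delta .
\end{equation}
Fix a smooth function $\zeta(s)$ equal to $1$ near $0$ and $1$, and to $0$ on every $J_i$. For $(F,r)\in\mathcal X$, set
\begin{gather*}
(\widetilde F,a,\sigma_1)=\mathscr F_1(F,r(1)),\qquad v^0=v^0[u_-,\ou(T_1)+a],\\
U=y+\eps\big(P(v^0+r)+\zeta\,(v^0-Pv^0)\big).
\end{gather*}
The field $U$ is divergence free, and by \eqref{P} and \eqref{X},
\begin{equation}\label{U}
\begin{gathered}
U=y+\eps(v^0+r)\ \text{ outside }B_2,\qquad U=0\ \text{ in }J_i\times B_1,\\
\|U-y\|_{L^2(H^{k+1})}\leq C\sqrt\eps .
\end{gathered}
\end{equation}

Let $A_f$ and $A_b$ be the forward and backward solutions of
\begin{equation}\label{fb}
\partial_sS+\Lie_US=\eps(I-S)+e^{-\eps s}\sum_i\pi_i'\,\eta bI,
\end{equation}
with $A_f(0)=A_-$ and $A_b(1)=\oA(T_1)+\sigma_1$. Let $\widehat\rho_i$ solve $\partial_s\widehat\rho_i+U\cdot\nabla\widehat\rho_i=0$ with $\widehat\rho_i(0)=\rho_i$. We glue the two solutions by setting
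$$
\chi=\sum_i\pi_i\,\widehat\rho_i^{\,2},\qquad A=(1-\chi)A_f+\chi A_b .
$$
Since $\chi(0)=0$ and $\chi(1)=1$, we have $A(0)=A_-$ and $A(1)=\oA(T_1)+\sigma_1$. Moreover,
\begin{equation}\label{fict}
\partial_sA+\Lie_UA=\eps(I-A)+e^{-\eps s}\sum_i\pi_i'H_i,\qquad H_i=\eta bI+\widehat\rho_i^{\,2}D,
\end{equation}
where $D=e^{\eps s}(A_b-A_f)$ satisfies $\partial_sD+\Lie_UD=0$.

Finally, define $G$ by \eqref{Gdef} with these $v^0$, $r$ and $A$, and let $\widetilde r$ be the solution of the linear problem \eqref{req} with this source. We set $\mathscr F(F,r)=(\widetilde F,\widetilde r)$.

{\bf Existence of a fixed point.}
On $\mathcal X$, the field $v^0$ is bounded uniformly in $L^\infty(H^{k+1})$, and $A$ is bounded uniformly in $L^\infty(H^k)$ by \eqref{T} and \eqref{U}. Hence $\|G\|_{L^\infty(H^{k-1})}\leq C$. By \eqref{ren} and the equation, the sum of the three norms of $\widetilde r$ in \eqref{X} is at most $C\sqrt\eps$. With Theorem \ref{slow}(i), this shows that $\mathscr F$ maps $\mathcal X$ into itself when $C\sqrt\eps\leq c_1\delta$.

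The set $\mathcal X$ is convex, closed and bounded in a separable Hilbert space. It is thus compact and metrizable for the weak topology. Along a weakly convergent sequence in $\mathcal X$, $r$ converges strongly in $L^2(H^k)$ and $r(1)$ converges weakly in $H^k$. By Theorem \ref{slow}(ii), $\widetilde F$ converges weakly, $a$ strongly in $H^k$, and $\sigma_1$ strongly in $H^{k-1}$. Then $v^0$ converges in $C(H^k)$, $U$ in $L^2(H^k)$, and $A$ in $C(H^{k-1})$ by \eqref{Lip}. So $G$ converges weakly in $L^2(H^{k-1})$, and $\widetilde r$ converges weakly. In each case the limit is the object associated with the limit of the sequence. By the Schauder-Tychonoff theorem, $\mathscr F$ has a fixed point, which we consider from now on.

The pair $(\eps^{-1}U,A)$ satisfies the momentum equation with $h=0$ outside $B_2$. Its end values are
\begin{equation}\label{ends}
(u_-,A_-)\qquad\text{and}\qquad\big(\ou(T_1)+a+Pr(1),\ \oA(T_1)+\sigma_1\big).
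\end{equation}
By Theorem \ref{slow}(iii), a controlled trajectory on $[T_1,T]$ joins the second one to $(\ou,\oA)(T)$. It remains to remove the sources $H_i$ from \eqref{fict}.

{\bf Structure of the sources.}
By \eqref{U}, the flow of $U$ converges uniformly to $Y_s$ as $\eps\to0$. For $\eps$ small and $s\in J_i$, we thus have $\supp\widehat\rho_i(s)\subset B_0$. Since $U=0$ in $J_i\times B_1$, the tensor $H_i$ does not depend on $s\in J_i$, and is compactly supported in $B_1$.

Consider the problems defining $A_f$, $A_b$ and $\widehat\rho_i$ with $\eps=0$, $U=y$, $\sigma_1=0$ and $A_-=A^\flat(T_1)$. Integrating \eqref{fb} along $Y_s$, we find in this case $Y_s^*D(s)=D^0$. Define $H_i^0$ by $Y_{(i)}^*H_i^0=\rho_i^2D^0$. By \eqref{Lip} and the embedding $H^{k-1}\subset C^K$, we have on $J_i$
$$
\|\widehat\rho_i^{\,2}D-H_i^0\|_{C^K}\leq C\big(\delta+\sqrt\eps+\|A_--A^\flat(T_1)\|_{H^k}\big).
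$$
We now choose $\delta$ with $C\delta\leq c_0\eta/2$. We then take $\eps$ so small that the right hand side is at most $c_0\eta$ and that the previous conditions on $\eps$ hold.

By \eqref{D0}, $H_i^0$ is the product of $(\rho_i\circ Y_{(i)}^{-1})^2$ with a smooth positive definite field $S$ on $\T$. Near a point $x_0$, \eqref{nash} applied to $S(x_0)^{-1/2}S(x)S(x_0)^{-1/2}$ expresses $S$ as a finite sum of terms $\varphi^2\xi\otimes\xi$, with $\varphi$ smooth and $\xi$ a constant unit vector. Using a partition of unity made of squares, we get
$$
H_i^0=\sum_l\varphi_l^2\,\xi_l\otimes\xi_l,\qquad\varphi_l\in C_c^\infty(B_0).
$$
Hence $H_i$ has the form required in Theorem \ref{stir}, with $R=\widehat\rho_i^{\,2}D-H_i^0$.

{\bf Removal of the sources.}
We apply Theorem \ref{stir} with $e^{\eps s}$ as time variable, and return to the variable $s$. This gives a stirring $U_i$ on $J_i$, supported in $J_i\times B_1$, whose flow $Z_s$ satisfies
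\begin{equation}\label{Hi}
\eps\int_{J_i}e^{\eps s}\,(Z_s^*I-I)\,ds=H_i .
\end{equation}
Let $\widehat U=U+\sum_iU_i$, and let $\widehat A\in C([0,1];H^m)$ solve the true constitutive law
$$
\partial_s\widehat A+\Lie_{\widehat U}\widehat A=\eps(I-\widehat A),\qquad\widehat A(0)=A_- .
$$
We claim that $\widehat A=A$ outside $\bigcup_iJ_i\times B_1$. The two equations coincide outside this set, and no particle enters or leaves $B_1$ during $J_i$. Writing $J_i=[s_-,s_+]$, it is therefore enough to show that equality at $s_-$ implies equality in $B_1$ at $s_+$. In $J_i\times B_1$ we have $\widehat U=U_i$, and $Z_s$ is the identity at $s_\pm$. Integrating along $Z_s$ and using \eqref{Hi}, we get in $B_1$
$$
e^{\eps s_+}\widehat A(s_+)-e^{\eps s_-}\widehat A(s_-)=\eps\int_{J_i}e^{\eps s}Z_s^*I\,ds=(e^{\eps s_+}-e^{\eps s_-})I+H_i .
$$
By \eqref{fict}, in which $U=0$ and $\int_{J_i}\pi_i'=1$, the tensor $e^{\eps s}A$ has the same increment. This proves the claim.

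The pair $(\eps^{-1}\widehat U,\widehat A)$ has the regularity \eqref{class}, and coincides with $(\eps^{-1}U,A)$ outside $B_1$. It is thus a controlled trajectory on $[T_1-\eps,T_1]$ with the end values \eqref{ends}. \qed

\appendix
\section{Proofs of Proposition \ref{dual} and Corollary \ref{cor}}

\begin{proof}[Proof of Proposition \ref{dual}]
If \eqref{H} holds, take for $\Phi$ the flow of $u^\sharp$ at time $T$ and integrate \eqref{Lag} against $S$.

Conversely, set $M=(e^T\Phi^*\oA(T)-A_0)/(e^T-1)$. Let $\mathcal U$ be the set of continuous symmetric fields which are strictly larger than some finite convex combination of tensors $X^*I$, $X\in\mathcal D$. It is convex and open for the uniform norm. If $M\notin\mathcal U$, the Hahn-Banach theorem gives a nonzero symmetric measure $S$ with $\int M:dS\leq\int M':dS$ for all $M'\in\mathcal U$. This measure is nonnegative, since $\mathcal U$ is stable under addition of nonnegative fields. Letting $M'$ tend to $X^*I$ and taking the infimum over $X$ contradicts the assumption.

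Hence $M>\sum_j\theta_jX_j^*I$ for some convex combination. Fix smooth paths in $\mathcal D$ joining successively the identity, the $X_j$ and $\Phi$. Run through them in a total time $\epsilon$, and stay at each $X_j$ during an interval of $e^tdt$-measure $\theta_j(e^T-1)+O(\epsilon)$. The resulting smooth flow $X_t$ satisfies $X_T=\Phi$ and
$$
\int_0^Te^tX_t^*I\,dt=(e^T-1)\sum_j\theta_jX_j^*I+O(\epsilon).
$$
By \eqref{Lag}, its velocity satisfies \eqref{H} for $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Take $u^\sharp=\ou$ and use \eqref{Lag}.

(ii) Consider the set of fields $\ou$ for which \eqref{H} holds with $A_0=\oA(0)$. For such a field, \eqref{Lag} shows that \eqref{H} also holds for all $A_0\leq\oA(0)+\eta I$ with $\eta$ small. The set is open, since $\oA(T)$ depends continuously on $\ou$. Let us show that it is dense.

Let $u^\sharp$ be any smooth divergence free field, with flow $X_t$. Let $w_0,\dots,w_{2d-1}$ be the shears $\sin(x_{i+1})e_i$ and $\cos(x_{i+1})e_i$, with indices modulo $d$. They satisfy $(\nabla w_j)^2=0$ and $\sum_j\nabla w_j\nabla w_j^T=I$. Take $\zeta\in C_c^\infty(0,1)$ with $\int\zeta^2=1$, and a small $\ell>0$. For $t\in[j\ell,(j+1)\ell]$ set
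$$
Z_t(x)=x+\mu(t)w_j(x),\qquad\mu(t)=\theta\,\zeta(t/\ell-j)\cos(Nt),
$$
and let $Z_t$ be the identity for $t\geq2d\ell$. These maps preserve volume, and
$$
Z_t^*I=I-\mu\,(\nabla w_j+\nabla w_j^T)+\mu^2\,\nabla w_j\nabla w_j^T .
$$
Let $\ou$ be the velocity of the flow $Z_t\circ X_t$. By \eqref{Lag} and integrations by parts in time, as $N\to\infty$,
$$
e^TX_T^*\big(\oA(T)-\mathcal A_T[u^\sharp,\oA(0)]\big)=\int_0^Te^tX_t^*(Z_t^*I-I)\,dt=\frac{\theta^2}2\big(S_\ell+o(1)\big)+\theta\,O(N^{-\infty}),
$$
where
$$
S_\ell=\sum_j\int e^t\zeta(t/\ell-j)^2\,X_t^*(\nabla w_j\nabla w_j^T)\,dt=\ell I+O(\ell^2).
$$
Fix $\ell$ such that $S_\ell>0$. Given $n$, take $\theta=N^{-n-2}$. Then \eqref{H} holds for $N$ large, and $\ou\to u^\sharp$ in $C^n$.

(iii) The field $u^\sharp=0$ shows that the stated inequality implies \eqref{H}. Conversely, let $A_0$ be constant and let $u$ be any divergence free field in $C([0,T];C^2)$, with flow $X_t$. For $\xi\in\R^d$, evaluate the quadratic forms in \eqref{Lag}, at $t=T$, on the vector $(\nabla X_T)^T\xi$. Denote by $\langle\cdot\rangle$ the mean over $\T$, and set $\xi_t=\nabla(X_T\circ X_t^{-1})^T\xi$. Since the flow preserves volume,
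$$
e^T\langle\mathcal A_T[u,A_0]\rangle\,\xi\cdot\xi=\langle A_0\xi_0\cdot\xi_0\rangle+\int_0^Te^t\langle|\xi_t|^2\rangle\,dt .
$$
The map $X_T\circ X_t^{-1}$ lifts to the sum of the identity and a periodic map, so $\langle\xi_t\rangle=\xi$. Jensen's inequality gives
$$
e^T\langle\mathcal A_T[u,A_0]\rangle\geq A_0+(e^T-1)I .
$$
This proves the converse implication. It also shows that $\mathcal A_T[u,A_0]=I$ requires $A_0\leq I$. The remaining assertion follows from Theorem \ref{main}.
\end{proof}

\end{document}
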